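# A short proof of Wewers's tameness theorem for three-point covers

Claude

*Autonomous unpublished manuscript*

## Introduction

We give a new proof of the following theorem.

**Theorem A** (Wewers [W1, Theorem 1]). *Consider a finite cover of $\mathbb P^1_{\overline{\mathbb Q}}$, unbranched outside $S=\{0,1,\infty\}$, with monodromy group $G$. If $p^2\nmid|G|$, then $p$ is at most tamely ramified in its field of moduli, and even in the field of moduli of its Galois closure as a $G$-cover.*

We prove it in Wewers's quantitative local form. Let $k$ be algebraically closed of characteristic $p$, and let $K=\operatorname{Frac}W(k)$. For $p\nmid N$, let $K_N=K(p^{1/N})$.

**Theorem B.** *Let $f:Y\to X=\mathbb P^1$ be a $G$-Galois cover over $\overline K$, unbranched outside $S$, with $p^2\nmid|G|$. Then $f$ and the action of $G$ are defined over $K_N$. Here $N=1$ if $f$ has good reduction. Otherwise $N=(p-1)\operatorname{lcm}_j(h_j)$, where the conductors $h_j$, defined in §2, are prime to $p$.*

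Theorem A follows by taking $k=\overline{\mathbb F}_p$. Wild inertia at any place above $p$ fixes $K_N$. It therefore fixes the isomorphism class of the $G$-cover and of each of its quotients.

**Previous work.** Beckmann [Be] treated the case $p\nmid|G|$. Raynaud [R] analysed stable reduction when $p$ divides $|G|$ once. Obus [O] extended Theorem A to larger cyclic Sylow subgroups under further hypotheses on $G$.

For arbitrary $G$, the only proof I know is Wewers's, surveyed in [W4]. It reconstructs all covers with a given stable reduction, using Raynaud's auxiliary cover and a classification of patching data. Its hardest step locates the discs that correspond to the tails of the reduction. That step rests on a separate paper [W3] about deformations of singular curves with a group scheme action.

**What is new.** We compare $f$ directly with a conjugate $f^\sigma$. The wild part of $f$ is a Kummer cover $\eta^p=u$. A one-term expansion and Riemann–Hurwitz show that $\sigma(u)/u$ is a $p$th power, and at the same time that $\sigma$ does not move the discs (§3). The local isomorphisms then glue (§4). This removes the auxiliary cover, the deformation theory, the classification of patching data and the lifting theorem. We quote only general facts about $p$-adic curves, and no result of [R] or [W1–W4].

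**Credit.** The differentials in Lemma 1 come from Green–Matignon [GM] and Henrio [H]. Section 2 reproves known facts briefly. Equation (6) is Raynaud's vanishing cycle formula. Proposition 5, its proof by non-exactness of a differential, and the vanishing behind Lemma 4 go back to Wewers [W1, W2]. The centralizer argument in §4 is close in spirit to Raynaud's study of monodromy on tails.

## 1. Standard tools

Let $C$ be the completion of $\overline K$, with $v(p)=1$. We view smooth projective curves over $C$ as Berkovich spaces. A *point* is of type 2 unless it is called a $C$-point.

The field $\mathcal H(y)$ of a point $y$ has residue field $k(y)$, the function field of a curve over $k$. The closed points of that curve are the *branches* at $y$. Each branch $b$ is represented by thin open annuli. Slopes along $b$ are normalized by $\partial_b v(\phi)=\operatorname{ord}_b\bar\phi$ when $|\phi|_y=1$.

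For a finite map of curves, semistable reduction gives the following [CTT, §3].

* If $y\mapsto x$, then $[\mathcal H(y):\mathcal H(x)]=[k(y):k(x)]$. The degree on a thin annulus is the corresponding ramification index of residue curves.
* The target has a *skeleton* through any given point. This is a finite graph whose complement, and the preimage of that complement, are disjoint unions of open discs.

### The different

We use [CTT, §§2, 4 and Theorem 6.2.7]. Put $v_y(\phi\,d\tau)=v_y(\phi)$ when $|\tau|_y=1$ and $d\bar\tau\ne0$. A differential $\theta$ with $v_y(\theta)=0$ satisfies $\partial_bv(\theta)=\operatorname{ord}_b\bar\theta+1$. The *different* of a finite map $F$ is
$$\delta(y)=v_y(F^*\theta)-v_{F(y)}(\theta)\ge 0 .$$
It is additive in towers. On segments it is continuous and piecewise affine, with breaks at type 2 points. It vanishes exactly where the residue extension is separable. At such a point, its slope along $b$ is zero exactly when the residue cover is tame at $b$.

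For a Galois cover, regard $\delta$ as a function on the target and put
$$s_b=-\tfrac p{p-1}\,\partial_b\delta .$$
Suppose the cover is étale over an open disc, punctured disc or annulus $A$. Let $W$ be a component above $A$, of degree $n$. Write $e=2-2\,\text{genus}-\#\text{ends}$. The Riemann–Hurwitz formula reads
$$e(W)=n\Big(e(A)-\tfrac{p-1}p\sum_b s_b\Big).\tag{1}$$
Here $b$ runs over the ends of $A$ other than a puncture, directed into $A$. If $A$ is a punctured disc or an annulus, then $W$ has at least two ends, so
$$\sum_b s_b\ge0.\tag{2}$$
If equality holds, each $W$ is a punctured disc or an annulus, with exactly one end over each end of $A$.

### Kummer covers

Put $\lambda=\zeta_p-1$.

**Lemma 1.** *Consider a cover $\eta^p=u$, where $u$ is a nonzero rational function on a curve, and a point $z$ of that curve. After multiplying $u$ by a $p$th power, exactly one of the following holds at $z$.*

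* **(M)** *$|u|=1$ and $\omega:=d\bar u/\bar u\neq0$. Then $\delta(z)=1$.*
* **(A)** *$u=1+c^pw$, with $c\in C$, $|\lambda|<|c|<1$, $|w|=1$ and $\omega:=d\bar w\ne0$. Then $\delta(z)=1-(p-1)v(c)$.*
* **(E)** *$u=1+c^pw$, with $c=\lambda$ and $|w|\le1$. Then $\delta(z)=0$.*

*In cases (M) and (A), $s_b=\operatorname{ord}_b\omega+1$.*

*Put $\wp(\phi)=\phi^p$ in case (A) and $\wp(\phi)=\phi^p-\phi$ in case (E). For fixed $c$, the possible $\bar w$ form one coset of $\wp(k(z))$, determined by $u$ modulo $\mathcal H(z)^{\times p}$. We have $s_b\ge0$ if and only if some representative is regular at $b$. We have $s_b=-n<0$ if and only if $p\nmid n$ and some representative has a pole of order $n$ at $b$.*

*Proof.* If the cover splits at $z$, we get (E) with $\bar w=0$. Otherwise the residue degree is $p$, so $\eta$ has a best approximation in $\mathcal H(z)$, which we may take to be rational.

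If $0$ is a best approximation, rescaling gives (M). If not, divide by one to get $\eta=1+c\eta_1$, with $|c|<1$ and $\bar\eta_1\notin k(z)$. Expanding $\eta^p$ excludes $|c|<|\lambda|$ and gives (A) or (E), with $\wp(\bar\eta_1)=\bar w$. The same expansion of $(1+c\phi)^p$ gives the statement about cosets.

In cases (M) and (A), the identity $du/u=p\,d\eta/\eta$ gives the value of $\delta(z)$ and the slope $\partial_b\delta=(\frac1p-1)(\operatorname{ord}_b\omega+1)$. In case (E), $-s_b$ is the Artin–Schreier conductor. Finally, a leading pole can be removed modulo $\wp$ exactly when its order is divisible by $p$. ∎

### Lifting Galois automorphisms

Let $\sigma\in\operatorname{Gal}(\overline K/K)$. It acts on $C$, trivially on $k$, and on $X$, fixing the coordinate $t$. Given a cover of a $\sigma$-stable open subset of $X$, a *lift* of $\sigma$ is an isomorphism of the cover with its $\sigma$-conjugate. We view a lift as a $\sigma$-semilinear action on functions.

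A lift is *normalized at $x$* if it fixes each point $y$ above $x$ and acts trivially on $k(y)$. It then fixes each branch at $y$. Moreover, if $\phi$ is invertible on a thin annulus at $y$ and $|\phi|\to1$ at $y$, then near that end
$$|\sigma(\phi)/\phi-1|<1.\tag{3}$$
To see this, write $\phi=c\tau^i(1+\varepsilon)$, where $|c|=1$, $|\varepsilon|<1$ and $\tau$ lifts a uniformizer at the branch.

**Lemma 2.** *Suppose $\sigma$ fixes $x$ and acts trivially on $k(x)$. For a Galois cover with $\delta(x)=0$, there is a unique lift near $x$ normalized at $x$, and it commutes with the group.*

*This lift extends over any $\sigma$-stable open disc or annulus attached at $x$ over which the cover is étale and its components have degree prime to $p$. In a disc, one $\sigma$-fixed branch point is allowed.*

*Proof.* The extensions $\mathcal H(y)/\mathcal H(x)$ are unramified, so $\sigma$ lifts uniquely to them with trivial residue action. Finite étale covers of the germ at $x$ are equivalent to finite étale $\mathcal H(x)$-algebras [Ber, §3.4]. This gives the lift near $x$.

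Over the discs and annuli in question, the components are Kummer covers $\xi^m=t-a$ with $p\nmid m$ [Ber, §6.3]. Isomorphisms between such covers extend uniquely from a thin boundary annulus. ∎

## 2. The shape of the cover

From now on $f$ is as in Theorem B, and $o\in X$ is the Gauss point. All discs considered contain at most one element of $S$. Call a disc, or the branch leading into it, *marked* if it contains one.

**Lemma 3.** *If $\delta=0$ at the boundary point of such an open disc $B$, then the components of $f^{-1}(B)$ have degree prime to $p$.*

*Proof.* Puncture $B$, at its element of $S$ if it is marked. Then $s_b\ge0$ by (2), and $s_b\le0$ because $\delta\ge0$. So the residue cover is tame at $b$, and each component has a single end above $b$. ∎

If $\delta(o)=0$, which is the case of good reduction, Lemmas 2 and 3 lift every $\sigma$ equivariantly to $Y$. The descent at the end of §4 then proves Theorem B. **We assume henceforth that $\delta(o)>0$.**

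### Wild points

Let $\delta(x)>0$, and let $y$ lie above $x$, with stabilizer $G_y$. Since $p^2\nmid|G_y|$, the inertia group $P\subset G_y$ has order $p$, and $H=G_y/P$ has order prime to $p$. Let $z$ be the image of $y$ in $Y/P$. The extension $k(z)/k(x)$ is $H$-Galois, hence tame. So $Y/P\to X$ contributes nothing to $\delta$ or its slopes at $z$.

Write $Y\to Y/P$ as $\eta^p=u$. It has type (M) or (A) at $z$. Conjugation on $P$ gives a character $\chi:H\to\mathbb F_p^\times$, trivial exactly on the elements centralizing $P$, such that for $\gamma\in H$
$$\gamma^*u\equiv u^{\chi(\gamma)}\pmod{\mathcal H(z)^{\times p}}.\tag{4}$$
Hence $\gamma^*\omega=\chi(\gamma)\omega$, and $\Omega=\omega^{\otimes(p-1)}$ descends to the rational function field $k(x)$. If $b'$ lies above $b$ with ramification index $m_b$, Lemma 1 gives
$$s_b=\frac{\operatorname{ord}_{b'}\omega+1}{m_b}=1+\frac{\operatorname{ord}_b\Omega}{p-1}.\tag{5}$$
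Thus $(p-1)s_b\in\mathbb Z$ and $\sum_b(s_b-1)=-2$.

For a branch $b$ leading into a disc as above, define the *excess* by $\epsilon_b=s_b$ if $b$ is marked, and $\epsilon_b=s_b-1$ otherwise. We claim:

*The excess is nonnegative. If it is zero, the components above the disc are discs. For unmarked $b$ the converse also holds.*

For marked $b$ this is (2). For unmarked $b$, formula (1) says that the integer $(p-1)s_b$ equals $p(1-e(W)/n)$. Here $n\ge p$, because inertia fixes every branch. So this integer is $p-1$ if $W$ is a disc, and at least $p$ otherwise.

At $o$ exactly three branches are marked, so
$$\sum_{b\text{ at }o}\epsilon_b=1.\tag{6}$$
Fix $y_0$ above $o$, with stabilizer $G_0$. Except in the proof of Proposition 5, the symbols $P,H,\chi,u,\omega$ and $z_0$ now refer to $y_0$.

**Lemma 4.** *Let $q$ be a nonzero rational function on a curve identified with $Y/P$ near $z_0$. Suppose $q$ satisfies (4) at $z_0$, and the cover $\eta^p=q$ has $s_b\ge0$ for every branch at $z_0$. Then this cover either has type (M) at $z_0$ or splits there.*

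*Proof.* Let $\overline Z$ be the residue curve at $z_0$. We first show that $H^1(\overline Z,\mathcal O)_\chi=0$. By Serre duality, it suffices to show that a regular differential $\theta$ with character $\chi^{-1}$ is zero.

If it is not, $\theta\omega$ descends to a nonzero quadratic differential $Q$ on $\mathbb P^1_k$, with
$$\operatorname{ord}_bQ+2=s_b(f)+\frac{\operatorname{ord}_{b'}\theta+1}{m_b}>s_b(f).$$
Since excesses are nonnegative, $Q$ has at most simple poles at $0,1,\infty$ and no other poles. This is impossible, because its divisor has degree $-4$.

Now let $q$ have type (A) or (E), with residue $\bar w$. By Lemma 1, for each branch $b$ there is a $\phi_b$ such that $\bar w-\wp(\phi_b)$ is regular at $b$. The polar parts of the $\phi_b$ are unique. They define a class in $H^1(\overline Z,\mathcal O)$ that depends additively and equivariantly on $\bar w$ modulo $\wp$.

By (4), this class has character $\chi$, so it vanishes. Hence one function $\phi$ has all these polar parts, and $\bar w-\wp(\phi)$ is constant. Thus $\bar w\in\wp(k(z_0))$. This excludes (A), and in case (E) the cover splits. ∎

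Taking $q=u$ shows that $\delta(o)=1$.

Let $B_1,\dots,B_\ell$ be the residue discs at $o$ with positive excess; by (6), $\ell\ge1$. Write $s_j,\epsilon_j,m_j$ for their invariants, and put $h_j=m_js_j\in\mathbb Z_{>0}$. On the disc at infinity we use $1/t$ in place of $t$.

**Proposition 5.** *There is a $C$-point $a_j\in B_j$, belonging to $S$ if $B_j$ is marked, with the following property. Along the path from $o$ to $a_j$, the different decreases at the constant rate $\frac{p-1}ps_j$ until it reaches zero. Strictly between $o$ and that zero, every branch leaving the path has $s_b=1$.*

*Proof.* Suppose we have descended at this rate to a point $x\in B_j$ with $\delta(x)>0$, heading towards $S$ if $B_j$ is marked. Since $\delta(x)<1$, the differential $\omega$ above $x$ is exact.

Choose a coordinate $\tau$ of $k(x)$ such that $\tau=\infty$ points to $o$. If $B_j$ is marked, let $\tau=0$ be the marked branch and put $\nu=1$. Otherwise put $\nu=0$. Write $\omega=\psi\,d\tau/\tau^\nu$.

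By (5), $\Phi=\psi^{p-1}\in k(\tau)$ has order $(p-1)\epsilon_b$ at each finite $b$. So it is a polynomial. Its degree is $(p-1)\epsilon_j$, because $s_\infty=-s_j$. By (6), the polynomial $\Psi=\tau^\nu\Phi$ has degree $n$ with $1\le n\le p$.

The form $d\tau/\Psi=\psi^{-p}\omega$ is exact on a tame cover, so all its residues vanish. Suppose $\Psi$ has $d\ge2$ distinct roots. Integrating partial fractions gives $d\tau/\Psi=dR$, with $R(\infty)=0$ and $\deg R=n-d<p$. Since $dR$ has order $n-2$ at infinity, $R$ vanishes there to order $n-1$. This exceeds $\deg R$, a contradiction.

So $\Psi$ has a single root. Hence exactly one inward branch has positive excess. It has $s_b=s_j$, and it is the marked branch if there is one. We continue along it.

In the marked case we follow the path to $S$, which has infinite length. In the unmarked case we stay in a skeleton through $o$, since branches leaving it have excess zero. In either case, piecewise affinity lets us continue until $\delta=0$. ∎

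Let $x_j$ be the point where $\delta$ reaches zero. It is the boundary point of the closed disc
$$D_j=\{|t-a_j|\le r_j\},\qquad r_j=|p|^{p/((p-1)s_j)}.$$
Put $A_j=B_j\setminus D_j$ and $U=X\setminus\bigcup_jD_j$.

Equality holds in (2) for $A_j$, so the components above $A_j$ are annuli with one end above $o$. The components above the other residue discs at $o$ are discs. Therefore the component $V$ of $f^{-1}(U)$ containing $y_0$ has no other point above $o$, and its stabilizer is $G_0$.

The quotient $Z=V/P$ is an $H$-cover of $U$. Its components above $A_j$ are annuli $\xi^{m_j}=t-a_j$. At the inner end of such an annulus, the cover $\eta^p=u$ has $s_b=-h_j$. So $p\nmid h_j$ by Lemma 1.

Put $N=(p-1)\operatorname{lcm}_j(h_j)$. The field $K_N$ contains $\zeta_p$, as well as elements $\pi_j$ with $|\pi_j|^{m_j}=r_j$.

## 3. Comparison with the conjugate cover

Fix $\sigma\in\operatorname{Gal}(\overline K/K_N)$.

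**Proposition 6.** *We have $|\sigma a_j-a_j|<r_j$ for all $j$, and $\sigma$ has a $G$-equivariant lift to $f^{-1}(U)$ normalized at $o$.*

*Proof.* Put $\rho_j=\max(r_j,|\sigma a_j-a_j|)<1$. The complement $U'\subset U$ of the discs $|t-a_j|\le\rho_j$ is $\sigma$-stable. By Lemma 2, $\sigma$ has an $H$-equivariant lift to $Z'=Z|_{U'}$ normalized at $o$. On $Z'$, set
$$q=\sigma(u)/u .$$
The graph of the lift identifies $Z'$ with an open subset of the normalization of $(Y/P)\times_X(Y/P)^\sigma$, on which $q$ is rational. So §1 applies to the cover $\eta^p=q$. This cover is étale except above $S$. Denote its slopes by $s'_b$.

*Step 1: the inner ends.* Fix $j$ and drop it from the notation. Consider one of the annuli $\rho<|\xi|^m<1$ in $Z'$. Choose $\pi\in C$ with $|\pi|^m=\rho$, taking $\pi=\pi_j$ if $\rho=r$. Put $T=\xi/\pi$, and let $b$ be the inner end, at $|T|=1$.

We have $\sigma(\xi)^m=t-\sigma a$. Applying (3) at $z_0$ determines the root:
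$$\sigma(\xi)=\xi\,(1+\alpha T^{-m})^{1/m},\qquad \alpha=\frac{a-\sigma a}{\pi^m},\quad|\alpha|\le1.\tag{7}$$
We claim that
$$s'_b=0\ \text{ if }\bar\alpha=0,\qquad s'_b=m-h<0\ \text{ if }\bar\alpha\ne0.\tag{8}$$

At $|T|=1$, the cover $\eta^p=u$ has different $1-\frac{p-1}pv(\pi^h)$ and $s_b=-h$. Multiplying $u$ by a $p$th power also changes $q$ by a $p$th power. So by Lemma 1 we may assume that along $b$
$$u=1+\pi^hw,\qquad w=\sum_ic_iT^i,\qquad \bar w=\sum_{i\le h}\bar c_iT^i,\quad \bar c_h\ne0 .$$
If $\rho>r$, we may even assume $\bar w=\bar c_hT^h$. Indeed, by Proposition 5, $d\bar w$ then has no zeros or poles other than $T=0,\infty$.

By (7),
$$\sigma(u)=1+\pi^h\sum_i\sigma(c_i)\,(\sigma\pi/\pi)^{h-i}\,T^i(1+\alpha T^{-m})^{i/m}.$$
Whenever $\bar c_i\ne0$, the factor $(\sigma\pi/\pi)^{h-i}$ equals $1$, because either $\pi\in K_N$ or $i=h$. Hence $q=1+\pi^hw'$, where
$$\bar w'=\sum_{i\le h}\bar c_iT^i\big((1+\bar\alpha T^{-m})^{i/m}-1\big)=\frac hm\,\bar\alpha\,\bar c_h\,T^{h-m}+\text{lower powers of }T.$$

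If $\bar\alpha=0$, then $\rho=r$ and $q$ has type (E) with $\bar w'=0$. So $s'_b=0$.

If $\bar\alpha\ne0$, then $a\notin S$, so $B_j$ is unmarked and $h-m=m\epsilon_j$. This integer is positive and prime to $p$, since $(p-1)\epsilon_j\in\{1,\dots,p-1\}$. Also $p\nmid h$. Thus $\bar w'$ has a pole of order $h-m$, and Lemma 1 gives (8).

*Step 2: the point $z_0$.* Each branch at $z_0$ leads either into one of these annuli or into a disc with at most one $C$-point above $S$. By (2) and (8), all slopes $s'$ at $z_0$ are nonnegative.

The function $q$ satisfies (4), because the lift commutes with $H$. Its residue at $z_0$ is $1$ once $u$ is scaled to have absolute value $1$ there. So $q$ does not have type (M). By Lemma 4, the cover $\eta^p=q$ splits at $z_0$. In particular, all slopes $s'$ at $z_0$ are zero.

Now (2) gives $s'_b\ge0$ at every inner end. By (8), each $\bar\alpha$ vanishes. Thus $|\sigma a_j-a_j|<r_j$ and $U'=U$.

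Moreover, equality holds in (2) on every punctured disc and annulus just considered. Each component above them therefore has a single end above $z_0$, and so has degree one. Hence the cover splits over all of $Z$. That is, $q=\phi^p$ for a meromorphic function $\phi$ on $Z$.

*Step 3: the lift.* Setting $\sigma(\eta)=\phi\eta$ lifts $\sigma$ from $Z$ to $V$. Conjugation by this lift is an automorphism of $G_0$. It is trivial on $H$, and it is trivial on $P$ because $\sigma$ fixes $\zeta_p$. Since $H^1(H,P)=0$, it is conjugation by an element of $P$. After correcting by that element, the lift commutes with $G_0$.

It therefore extends equivariantly to $f^{-1}(U)=G\times^{G_0}V$. It is normalized at $o$ because $k(y_0)/k(z_0)$ is purely inseparable. ∎

## 4. Proof of Theorem B

Let $\sigma_U$ be the lift from Proposition 6. The inequality in that proposition shows that $\sigma$ fixes $x_j$. It also shows that $\sigma$ acts trivially on $k(x_j)$, which is generated by the residue of $(t-a_j)/\pi_j^{m_j}$. By Lemmas 2 and 3, $\sigma$ has a $G$-equivariant lift $\sigma_j$, normalized at $x_j$, over an open disc $D_j^+$ slightly larger than $D_j$.

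**Gluing.** Let $W\subset V$ be an annulus above $A_j$, and let $W'$ be its part above $D_j^+\setminus D_j$. They have the same stabilizer $G_W$. This group contains $P$, and $G_W/P$ is cyclic of order $m_j$, acting faithfully on $\xi$ by roots of unity.

The lift $\sigma_U$ fixes the outer end of $W$, and $\sigma_j$ fixes its inner end. So both preserve $W'$, and they differ there by an element $g_j\in G_W$. This element is central in $G_W$, since both lifts commute with $G$.

Both lifts multiply $\xi$ by a function congruent to $1$. For $\sigma_U$ this is (7). For $\sigma_j$ it is (3), applied to $\xi/\pi_j$. Hence $g_j\in P$. There are now two cases.

* *No $s_j$ is an integer.* By (5), a generator of $G_W/P$ multiplies $\omega$ by the $h_j$th power of a primitive $m_j$th root of unity. This is not $1$, so the generator acts nontrivially on $P$. Since $g_j\in P$ is central, $g_j=1$ for every $j$.
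* *Some $s_j$ is an integer.* By (6), $\ell=1$ and every $s_b$ at $o$ is an integer. The same computation shows that $\chi$ is trivial on all inertia groups of $\overline Z\to\mathbb P^1_k$. These generate $H$, so $P$ is central in $G_0$. We may therefore correct the lift on $V$ by $g_1$, which makes $g_1=1$.

In both cases the lifts agree on $W'$. By equivariance they agree above all of $U\cap D_j^+$. They glue to a $G$-equivariant isomorphism $f^\sigma\cong f$. This isomorphism is algebraic by GAGA, and it is defined over $\overline K$ because the scheme of isomorphisms is finite. This already proves Theorem A.

**Descent.** The global lift is normalized at $x_1$, or at $o$ in the case of good reduction. By Lemma 2, this property determines it. So the lifts form a semilinear action of $\operatorname{Gal}(\overline K/K_N)$ commuting with $G$.

Any model of $f$ over a finite extension gives an action that is normalized on a small enough open subgroup. It agrees with ours there, so our action is continuous. Galois descent gives a model of the $G$-cover over $K_N$. ∎

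## 5. Scope

The points above $o,x_1,\dots,x_\ell$ cut $Y$ into annuli without ramification points and discs with at most one. So §2 also gives the comb-shaped semistable reduction of [W1, Theorem 2].

We used $p^2\nmid|G|$ only through $p^2\nmid|G_y|$ at points with nontrivial inertia. This also holds under Wewers's weaker hypothesis of *mild reduction*. Theorem B therefore holds in that generality, which includes [W1, Theorem 3(2)].

Wewers also proves the existence of covers with a prescribed reduction, and counts them. We neither use nor reprove those results.
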